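# Trapped electron pairs at all frequencies from Taut's exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two electrons in a harmonic trap can be solved in closed form only at the isolated frequencies found by Taut, and the formulas that interpolate between them have no error control. We prove that Taut's solutions determine every level at every frequency. Each level is analytic in the complex frequency plane cut along the negative axis, and its scaled Coulomb shift is a Stieltjes function. A continued fraction built from Taut's solutions therefore gives upper and lower bounds, with no fitted parameter. If $x\hbar\omega$ is the Coulomb shift and $M$ Taylor coefficients are used at each of Taut's points, the relative half-width of the enclosure is at most $|\sin\pi x/\sinh\pi x|^M$, for all frequencies and all quantum numbers. We also prove that all radial level spacings lie between the sharp limits $\sqrt3\,\hbar\omega$ and $2\hbar\omega$, and increase with the radial quantum number.

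## Introduction

Electrons held in a trap without a neutralizing background repel each other through the bare Coulomb force. A tight trap makes this repulsion a small perturbation, while a weak trap lets the electrons settle into a Wigner molecule. The smallest system with this crossover is a pair of electrons in a harmonic potential, known as harmonium. It is also a standard benchmark for theories of electron correlation, so controlled results on its whole spectrum are useful.

Taut found closed-form states for a countable set of frequencies [1]. Expansions for weak and strong confinement are available [2,3], as are very accurate numerical energies of individual states and an upper-bound formula for all of them [4]. Several approximants connect the two expansions of the ground-state energy [5,6]. Kroeze, Luiten and Kokkelmans [7] treated all excited states by a harmonic approximation in each limit. They joined the limits with an empirical function whose two parameters are fitted to Taut's solutions. To our knowledge, none of these interpolations has an error bound or is known to converge.

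In this paper we replace the fit of Ref. [7] by an interpolation that encloses each level from both sides and converges to it. The error is bounded uniformly in the frequency and the quantum numbers, and it is exponentially small at strong coupling. We also show that the strong-coupling formula of Ref. [7] is a lower bound for every state at every frequency.

The idea of obtaining convergent rational bounds from a Stieltjes property goes back to Loeffel, Martin, Simon and Wightman [8], who applied it to the quartic oscillator. Here the property is derived from an exact quantization condition of the type studied by Voros [9], Suzuki [10], and Dorey, Dunning and Tateo [11].

## Problem description

We remove the center of mass and measure the separation $\rho$ in units of $\sqrt{2\hbar/m_e\omega}$. The relative energy $E=\hbar\omega\varepsilon$ at angular momentum $l$ follows from

$$
\Big(h_0+\frac g\rho\Big)u=\varepsilon u,\qquad h_0=-\frac12\frac{d^2}{d\rho^2}+\frac{\rho^2}2+\frac{l(l+1)}{2\rho^2},\tag{1}
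$$

with $u\sim\rho^{l+1}$ at the origin. The coupling is $g=\sqrt{\omega_0/2\omega}$, where $\hbar\omega_0$ is the Hartree energy. For the state with $n$ radial nodes we write

$$
\varepsilon_{n,l}=\nu+x(g),\qquad \nu=2n+l+\tfrac32 .\tag{2}
$$

The Coulomb shift $x$ is the quantity to be found. By standard perturbation theory it is analytic and strictly increasing for real $g$, with $x(0)=0$. The harmonic approximation around the potential minimum gives $\varepsilon_{n,l}=\frac32g^{2/3}+\sqrt3(n+\frac12)+o(1)$ as $g\to\infty$ at fixed $n$ and $l$.

## Exact solutions

Following Taut [1], put $u=\rho^{l+1}e^{-\rho^2/2}\sum_{i=0}^d b_i\rho^i$ and $\varepsilon=d+l+\frac32$. Equation (1) becomes

$$
2g\,b_i=(i+1)(i+2l+2)\,b_{i+1}+2(d+1-i)\,b_{i-1}\tag{3}
$$

for $0\le i\le d$, with $b_{-1}=b_{d+1}=0$. This tridiagonal eigenvalue problem has positive off-diagonal entries, so it has $d+1$ distinct real solutions $g$.

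Each corresponding state has at most $d$ nodes. Because every level increases with $g$, these states have different node numbers, and the $(n+1)$th largest $g$ belongs to $n$ nodes. Taking $d=2n+k$, we obtain for every $n$ and $l$ algebraic numbers $0<g_1<g_2<\dots$ with

$$
x(g_k)=k,\qquad k=1,2,\dots\tag{4}
$$

We call these the Taut points of the state. The slope $x'(g_k)=\langle1/\rho\rangle$ is a ratio of elementary Gaussian integrals. Higher derivatives follow by quadratures, since each order of perturbation theory is an inhomogeneous equation with a known homogeneous solution.

## Full solutions

To reach arbitrary $g$ we use an auxiliary attractive problem. For $\varepsilon\ge0$, let $0<\gamma_0(\varepsilon)<\gamma_1(\varepsilon)<\dots$ be the charges for which $(h_0+\varepsilon)v=\gamma v/\rho$ has a bound state. With $\rho=y^2$ and $v=\sqrt y\,\phi$, they are the eigenvalues of

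$$
-\frac18\frac{d^2}{dy^2}+\frac{(4l+1)(4l+3)}{32y^2}+\frac{y^6}2+\varepsilon y^2 .\tag{5}
$$

Hence $0<\varepsilon\gamma_j'(\varepsilon)\le\gamma_j(\varepsilon)$ for $\varepsilon>0$, and Weyl's law gives $\gamma_j\ge\mathrm{const}\,(j+1)^{3/2}$. The sum

$$
\Phi(\varepsilon,g)=\frac2\pi\sum_{j\ge0}\arctan\frac g{\gamma_j(\varepsilon)}\tag{6}
$$

therefore converges, and can be differentiated term by term.

Let $\rho^{l+1}\varphi(\rho;\varepsilon,g)$ be the regular solution of Eq. (1) with $\varphi=1$ at $\rho=0$. The function $\varphi$ is entire in all three arguments. Substitution in Eq. (1) shows that

$$
\varphi(i\rho;\varepsilon,g)=\varphi(\rho;-\varepsilon,ig).\tag{7}
$$

Volterra iteration gives $|\varphi(R;\varepsilon,g)|\le e^{2\sqrt{BR}}$ for $R>0$, with $B=R^3+2|g|+2|\varepsilon|R$. At fixed $R$, the function $\varphi$ thus has order at most $\frac12$ in $g$ and in $\varepsilon$. By Hadamard's theorem it is a constant times the product over its zeros in either variable.

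For $\varepsilon>0$ this gives

$$
\varphi(R;-\varepsilon,z)=\varphi(R;-\varepsilon,0)\prod_j\big(1+z/\gamma_j^R\big).
$$

The prefactor is positive. The $\gamma_j^R$ are the charges for a hard wall at $\rho=R$, and they decrease to $\gamma_j$ as $R\to\infty$. For $g\geq0$ we therefore have

$$
\arg\varphi(R;-\varepsilon,ig)=\sum_j\arctan\frac g{\gamma_j^R}\;\longrightarrow\;\frac\pi2\Phi(\varepsilon,g).\tag{8}
$$

Now let $\varepsilon=\varepsilon_{n,l}$. The eigenfunction behaves as $C\rho^{\varepsilon-1/2}e^{-\rho^2/2}$ at infinity, with $C$ real and nonzero. For the decaying solution this asymptotic form holds along every ray with $|\arg\rho|<3\pi/4$ [12]. We evaluate it at $\rho=iR$ and compare phases using Eqs. (7) and (8). It follows that $\varepsilon-l-\frac32-\Phi$ is an even integer. This integer is continuous in $g$ and equals $2n$ at $g=0$, so

$$
x=\Phi(\nu+x,\,g)\qquad\text{for all }g\ge0 .\tag{9}
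$$

Equation (9) is a logarithmic form of the Bethe equations for the sextic oscillator in Refs. [10,11]. In Ref. [11] the integer labels are assumed, in a range where all sextic eigenvalues are positive. Coulomb repulsion corresponds to a negative sextic eigenvalue, which is why we have given the derivation.

## Complex frequencies

The operator $A=h_0^{-1/2}\rho^{-1/2}$ is Hilbert–Schmidt, because $\operatorname{tr}A^\dagger A=\sum_j1/\gamma_j(0)$ is finite. Consequently

$$
G(\varepsilon)=A^\dagger\,\frac{h_0}{h_0+\varepsilon}\,A
$$

is an analytic family of trace-class operators for $\operatorname{Re}\varepsilon>0$. For real $\varepsilon$ its eigenvalues are $1/\gamma_j(\varepsilon)$.

Since $h_0>0$, every expectation value of $G$ has its argument between $0$ and $-\arg\varepsilon$. The nonzero eigenvalues $\lambda_j$ of $gG$ therefore have arguments between $\arg g$ and $\arg(g/\varepsilon)$. It follows that

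$$
\Phi=\frac2\pi\int_0^1\operatorname{tr}\frac{gG}{1+t^2g^2G^2}\,dt=\frac2\pi\sum_j\arctan\lambda_j\tag{10}
$$

continues Eq. (6) analytically to the region where $g$, $\varepsilon$ and $g/\varepsilon$ all have positive real parts. The second equality is Lidskii's theorem that the trace is the sum of the eigenvalues [13].

For $\operatorname{Re}g>0$, let $S_g$ be the closed sector between the positive real axis and the ray through $g$. The arctangent maps $S_g$ into itself, for two reasons. First, the formula $\arctan\lambda=\int_0^1(\lambda^{-1}+t^2\lambda)^{-1}dt$ shows that it does not increase the modulus of the argument. Second, $\operatorname{Im}\arctan\lambda=\frac12\ln|(\lambda+i)/(\lambda-i)|$ has the sign of $\operatorname{Im}\lambda$.

If $\varepsilon\neq0$ lies in $S_g$, then so does every $\lambda_j$, and hence so does $\Phi$. By induction the iterates

$$
x_0=0,\qquad x_{i+1}(g)=\Phi\big(\nu+x_i(g),\,g\big)
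$$

are analytic for $\operatorname{Re}g>0$ and satisfy $x_i(g)\in S_g$.

For small $g>0$ and real $\varepsilon\ge\nu$ we have $|\partial_\varepsilon\Phi|\le(2g/\pi\nu)\sum_j1/\gamma_j(0)<1$. The iterates then converge to the solution of Eq. (9). The functions $(x_i-1)/(x_i+1)$ are bounded by one in modulus, so Vitali's theorem extends their convergence to the whole half-plane. Their limit is not constant, so its modulus is strictly less than one. Thus $\lim x_i$ is analytic with positive real part, and by analyticity it equals $x(g)$ for all $g>0$.

We have proved that *every level is analytic for $\operatorname{Re}g>0$, and there*

$$
x(g)\in S_g,\qquad x(g)\ne0 .\tag{11}
$$

Equation (9) persists in this half-plane, so levels with equal $l$ and different $n$ never meet in it.

The half-plane corresponds to the $\omega$ plane cut along $(-\infty,0]$. A function that is analytic in the cut plane, is positive for $\omega>0$, vanishes at $+\infty$, and has nonpositive imaginary part for $\operatorname{Im}\omega>0$ is the Stieltjes transform of a positive measure [14]. By Eq. (11) this applies to both $x$ and $x^2$. In particular,

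$$
\frac{E_{n,l}}{\hbar\omega}=2n+l+\frac32+\int_0^\infty\frac{d\sigma_{n,l}(t)}{\omega+t},\qquad d\sigma_{n,l}\ge0 .\tag{12}
$$

Each energy $E_{n,l}(\omega)$ is therefore increasing and concave, and its derivatives alternate in sign to all orders.

## Hellmann-Feynman

A uniform error bound requires that the Taut points of a state be not too far apart. We obtain this from a lower bound on the growth of $x(g)$ for $g>0$.

Let $\phi_j$ be the normalized eigenfunctions of the operator (5), with kinetic energies $T_j=\frac18\int\phi_j'^2\,dy$. The Hellmann-Feynman theorem gives $\gamma_j'=\langle y^2\rangle$. The virial theorem then says that $T_j$ plus the positive centrifugal energy equals $\frac34\gamma_j-\frac12\varepsilon\gamma_j'$. Hence

$$
2T_j\le\tfrac32\gamma_j-\varepsilon\gamma_j' .\tag{13}
$$

The matrix elements of $y$ obey the sum rules

$$
\sum_k(\gamma_k-\gamma_j)\,y_{jk}^2=\tfrac18,\qquad\sum_k(\gamma_k-\gamma_j)^2y_{jk}^2=\tfrac12T_j .
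$$

For real $t$, and with $(\cdot)_+$ denoting the positive part, they give

$$
\sum_j(t-\gamma_j)_+(t-\gamma_j-4T_j)=8\sum_{j,k}(t-\gamma_j)_+(t-\gamma_k)(\gamma_k-\gamma_j)\,y_{jk}^2\le0 .\tag{14}
$$

On the right, the terms with $\gamma_k<t$ cancel in pairs and the others are nonpositive. This is the inequality of Harrell and Stubbe [15].

Let $f(\gamma)=g/(g^2+\gamma^2)$, which has its inflection point at $\gamma=g/\sqrt3$. Define $F=f$ beyond that point, and below it let $F$ be the tangent line

$$
F(\gamma)=\frac9{8g}\Big(1-\frac\gamma{\sqrt3\,g}\Big).
$$

Then $F$ is convex and $f\le F\le\frac98f$. Integrating Eq. (14) against $\frac12F''(t)\,dt$ gives

$$
\sum_j\int_{\gamma_j}^\infty F\,d\gamma\le2\sum_jF(\gamma_j)\,T_j .
$$

The left side is at least $\frac\pi2\Phi$. On the right we use Eq. (13), together with

$$
g\,\partial_g\Phi=\frac2\pi\sum_j\gamma_jf(\gamma_j),\qquad\partial_\varepsilon\Phi=-\frac2\pi\sum_j\gamma_j'f(\gamma_j).
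$$

The result is

$$
\Phi+\tfrac98\,\varepsilon\,|\partial_\varepsilon\Phi|\le\tfrac{27}{16}\,g\,\partial_g\Phi .
$$

At a level we have $\Phi=x<\varepsilon$, and Eq. (9) gives $x'=\partial_g\Phi/(1+|\partial_\varepsilon\Phi|)$. Therefore

$$
g\,x'(g)\ge\tfrac{16}{27}\,x(g)>\tfrac12\,x(g)\tag{15}
$$

for every state. Integrating from $g_k$ to $g$ yields $|\ln(g/g_k)|\le|\ln(x^2/k^2)|$, or equivalently

$$
\frac{|g-g_k|}{g+g_k}\le\frac{|x^2-k^2|}{x^2+k^2}.\tag{16}
$$

## General states

We can now interpolate. By Eq. (11), the function $Z_0=x^2/g$ has positive real part for $\operatorname{Re}g>0$. It is real on the positive axis, and it is not rational, since it grows as $g^{1/3}$.

Choose positive nodes $a_1,\dots,a_m$, with repetitions allowed. Apply Richards' transformation [16] repeatedly:

$$
c_i=Z_{i-1}(a_i),\qquad Z_i=\frac{gZ_{i-1}-a_ic_i}{gc_i-a_iZ_{i-1}} .\tag{17}
$$

This can be rewritten as

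$$
\frac{Z_i-1}{Z_i+1}=\frac{g+a_i}{g-a_i}\;\frac{Z_{i-1}-c_i}{Z_{i-1}+c_i}.
$$

By Schwarz's lemma the right side has modulus less than one, since equality would make $Z_{i-1}$ rational. Each $Z_i$ is therefore analytic with positive real part, real on the positive axis, and not rational. In particular $Z_i(g)>0$ for $g>0$.

Inverting Eq. (17) gives the continued fraction

$$
Z_{i-1}=c_i\,\frac{a_i+gZ_i}{g+a_iZ_i},\qquad i=m,\dots,1 .\tag{18}
$$

At fixed $g>0$, each step is a monotone function of $Z_i\in[0,\infty]$. We replace the unknown $Z_m$ once by $0$ and once by $\infty$, and compute $\sqrt{gZ_0}$ in both cases. Calling the smaller result $x_-$ and the larger $x_+$, we have

$$
x_-\le\frac{E_{n,l}}{\hbar\omega}-\Big(2n+l+\frac32\Big)\le x_+ .\tag{19}
$$

Appending further nodes gives nested intervals.

To estimate their width, assign to an interval $[p^2,q^2]$ the number $\tau=(q-p)/(q+p)$. The initial interval $[0,\infty]$ has $\tau=1$. For $g\ge a$, one step of Eq. (18) with node $a$ produces an interval whose endpoints have the ratio

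$$
\frac{ag(1+p^2q^2)+g^2q^2+a^2p^2}{ag(1+p^2q^2)+g^2p^2+a^2q^2}\le\Big(\frac{gq+ap}{gp+aq}\Big)^2 ,
$$

where we used $1+p^2q^2\ge2pq$. For $g<a$ the same holds with $a$ and $g$ exchanged. Each step thus multiplies $\tau$ by at most $|g-a|/(g+a)$.

Now take as nodes the Taut points $g_1,\dots,g_K$, each repeated $M$ times. The constants $c_i$ then depend only on $x$ and its first $M-1$ derivatives at these points. With Eq. (16) we obtain

$$
\frac{x_+-x_-}{x_++x_-}\le\prod_{k=1}^K\left|\frac{g-g_k}{g+g_k}\right|^M\le\prod_{k=1}^K\left|\frac{k^2-x^2}{k^2+x^2}\right|^M .\tag{20}
$$

Even for $K=1$, both bounds converge geometrically in $M$ at every frequency. A single Taut solution thus determines its entire level.

Letting $K\to\infty$ and using Euler's products for $\sin$ and $\sinh$, we arrive at the main result. *For all $\omega>0$, all $n$ and $l$, and all $M\ge1$, the enclosure (19) built from Taut's solutions satisfies*

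$$
\boxed{\ \frac{x_+-x_-}{x_++x_-}\le\left|\frac{\sin\pi x}{\sinh\pi x}\right|^M\ }\tag{21}
$$

In particular $0\le x-x_-\le2x\,|\sin\pi x/\sinh\pi x|^M$. For $x\le1$ the product in Eq. (20), with $K=\infty$, is at most $e^{-M\pi^2x^2/3}$. For $x\ge1$ the error is at most $2/\sinh^M\pi$. Maximizing over $x$ gives

$$
\sup_{\omega,n,l}\,(x-x_-)\le\frac1{2\sqrt M},\tag{22}
$$

so the convergence is uniform over the whole spectrum and the whole crossover.

The slow rate in Eq. (22) comes only from small $x$, at frequencies above that of the first Taut point. Elsewhere the elementary case $M=2$ is already accurate. For every state, the error of its lower bound is below $3\times10^{-3}\,\hbar\omega$ for $g\ge g_1$, and below $10^{-5}\,\hbar\omega$ for $g\ge g_2$. For a fixed state $x$ grows as $\omega^{-1/3}$, so as $\omega\to0$ the error vanishes faster than any power of $\omega$.

As the simplest example, take the ground state with $K=2$ and $M=1$. Here $g_1=1$ and $g_2=\sqrt5$, so $c_1=1$ and $c_2=3\sqrt5$. At every frequency, $E/\hbar\omega-\frac32$ then lies between

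$$
\frac12\sqrt{1+3g^2}\qquad\text{and}\qquad\frac{4g}{\sqrt{15+g^2}} .
$$

## Harmonic approximations

The two harmonic approximations of Ref. [7] give radial spacings $\Delta_n=\varepsilon_{n+1,l}-\varepsilon_{n,l}$ equal to $2$ and $\sqrt3$. We now show that these values bound every spacing for all $g>0$.

Let $u$ and $v$ be the states with $n$ and $n+1$ nodes, both positive near the origin. They obey $u''=(Q+\Delta_n)u$ and $v''=(Q-\Delta_n)v$, where

$$
Q=\rho^2+\frac{2g}\rho+\frac{l(l+1)}{\rho^2}-\varepsilon_{n,l}-\varepsilon_{n+1,l}.
$$

Their Wronskian $w=u'v-uv'$ satisfies $w'=2\Delta_nuv$. Three more differentiations give

$$
4\Delta_n^2\,w=4Qw''+2Q'w'-w''''.\tag{23}
$$

The Wronskian of consecutive states is positive [17]. Indeed, $w$ vanishes at both ends, its critical points are the nodes of $u$ and $v$, and the interlacing of these nodes makes $w$ positive at each of them. Near the origin $w\propto\rho^{2l+3}$.

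Define $m_k=\int_0^\infty\rho^kw\,d\rho$. We multiply Eq. (23) by $\rho$ and by $1$, and integrate by parts:

$$
4\Delta_n^2m_1=\int(6Q'+2\rho Q'')\,w\,d\rho=16m_1-4g\,m_{-2},
$$

$$
4\Delta_n^2m_0=\int2Q''w\,d\rho+w'''(0)\ge4m_0+8g\,m_{-3}.
$$

The first relation gives $\Delta_n<2$. Since $\rho$ increases and $\rho^{-3}$ decreases, Chebyshev's inequality gives $m_{-2}/m_1<m_{-3}/m_0$. The two relations then imply $4-\Delta_n^2<\frac12(\Delta_n^2-1)$, that is, $\Delta_n^2>3$.

The spacings are also ordered. As a function of $\varepsilon$, $\varphi(R;-\varepsilon,ig)$ vanishes at $-\mu_j$, where the $\mu_j$ are the eigenvalues of $h_0+ig/\rho$ with a hard wall at $R$. Taking expectation values shows that each $\mu_j$ has positive real and imaginary parts. By Hadamard's theorem, the phase in Eq. (8) is a constant plus $\sum_j[\arg(\varepsilon+\mu_j)-\arg\mu_j]$. Every term is convex for $\varepsilon>0$, so the limit $\Phi$ is convex.

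The convexity is strict, because $\Phi$ is analytic, positive and strictly decreasing, and so cannot be linear on any interval. Thus $\varepsilon-\Phi$ is increasing and strictly concave. By Eq. (9) it takes equally spaced values at the levels. We conclude that *for all $n$, $l$ and $\omega$,*

$$
\sqrt3<\Delta_n<\Delta_{n+1}<2 .\tag{24}
$$

The limits $g\to\infty$ and $g\to0$ show that neither constant can be improved.

It remains to bound the lowest level. For any smooth real $W$, expanding $\int(u'+Wu)^2d\rho\ge0$ for compactly supported $u$ gives

$$
2\varepsilon_{0,l}\ge\inf_\rho\,\big[\rho^2+2g/\rho+W'-W^2\big].
$$

Set $s=\sqrt{1+2g^{1/3}/\rho}$ and choose $W=W_0+W_1$, with

$$
W_0=(\rho-g^{1/3})\,s,\qquad W_1=-\frac{1+\beta}{4\rho},\qquad\beta=\frac{3s-\sqrt3}{s^2(s+\sqrt3)} .
$$

Direct substitution gives $W_0^2=\rho^2+2g/\rho-3g^{2/3}$ and $W_0'-2W_0W_1=\sqrt3$. The bracket therefore equals $3g^{2/3}+\sqrt3+W_1'-W_1^2$.

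For $s>1$ we have $0<\beta<1$ and $-s\,d\beta/ds<2\beta$. Because $\rho\,ds/d\rho=-(s^2-1)/2s$, it follows that $\rho\,d\beta/d\rho<\beta$. Hence $W_1'>1/(4\rho^2)>W_1^2$, and the bracket exceeds $3g^{2/3}+\sqrt3$. Combined with Eq. (24), this gives

$$
\frac{E_{n,l}}{\hbar\omega}\ge\frac3{2^{4/3}}\Big(\frac\omega{\omega_0}\Big)^{-1/3}+\sqrt3\,\Big(n+\frac12\Big).\tag{25}
$$

The right side is the strong-coupling approximation of Ref. [7], which is thus a lower bound throughout the crossover.

## Conclusion

Taut's isolated solutions determine the complete spectrum of a trapped electron pair. Every level has the Stieltjes form (12), and the continued fraction (18) turns those solutions into convergent two-sided bounds. Their width obeys Eq. (21) for all states and frequencies. The two harmonic limits are the sharp bounds on all radial spacings.

The proofs rely on the reduction to one radial equation and do not cover three or more electrons. We leave open whether the levels of those systems have a similar analytic structure.
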